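\documentclass[11pt,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\set}[2]{\left\{#1:#2\right\}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Img}{Im}
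\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autf}{Autf}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\EEmb}{EEmb}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\val}{val}

\title[The coarsest Polish topology on endomorphism monoids]{On the
  coarsest Polish topology on endomorphism monoids of
  omega-categorical structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reconstruction, Polish topology, endomorphism monoid,
  polymorphism clone, model-complete core, Lascar group}

\begin{document}
\begin{abstract}
  The topology of pointwise convergence on the endomorphism monoid of
  a countable structure can be recovered from the abstract monoid
  whenever it is the coarsest Polish semigroup topology. We prove that
  this happens under either of two conditions on the model-complete
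  core: it is G-finite, or its automorphism group has no non-trivial
  compact normal subgroup. The theorem applies to all
  $\omega$-categorical model-complete cores and to all
  $\omega$-categorical structures without algebraicity which have a
  mobile core, including cases in which the Zariski topology is not
  Hausdorff. It yields reconstruction theorems for monoids and for
  polymorphism clones.

  When both conditions fail, so can the conclusion. We construct two
  transitive $\omega$-categorical structures without algebraicity
  whose endomorphism monoids are isomorphic, are not topologically
  isomorphic, and have no coarsest Polish semigroup topology. This
  answers a question of Pinsker and Schindler in its strongest form.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

\subsection{Motivation}
Let $\A$ be an $\omega$-categorical structure. Its endomorphisms form
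a monoid $\End(\A)$, and evaluation at the elements of $\A$ equips
this monoid with a Polish semigroup topology, the \emph{pointwise
  topology}. The same holds for the clone $\Pol(\A)$ of polymorphisms.
Together with their topologies, these objects encode much of $\A$. For
instance, the topological clone determines $\A$ up to primitive
positive bi-interpretability~\cite{BP}. The reconstruction problem
asks whether the topology is already determined by the algebraic
structure; see~\cite{MP} for a survey. A particularly strong positive
answer is obtained if the pointwise topology is the coarsest Polish
semigroup topology, because this description does not mention $\A$.

The standard way of proving this, introduced in~\cite{EJMMMP} and
developed in~\cite{EJMPP}, is to show that the pointwise topology
equals the \emph{Zariski topology}, which is generated by inequations
and is contained in every Hausdorff semigroup topology. Pinsker and
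Schindler~\cite{PS} did so for all $\omega$-categorical structures
without algebraicity whose model-complete core is mobile and is either
finite or itself without algebraicity. They also found a limit of the
method, namely a structure $\Gr$ for which the Zariski topology is not
Hausdorff. De la Nuez Gonz\'alez, Ghadernezhad, Marimon and
Pinsker~\cite{NGMP} showed that the two topologies differ on the
monoid $\EEmb(\A)$ of elementary self-embeddings as soon as $\Aut(\A)$
has non-trivial centre. Under assumptions on algebraic closure which
cover vector spaces over finite fields, they proved that the pointwise
topology on $\EEmb(\A)$ is nevertheless \emph{minimal}. Minimality
does not exclude topologies which are incomparable with the pointwise
one, and these are the subject of the following question.

\begin{question}[{\cite[Question~4.1]{PS}}]\label{q:ps}
  Can the endomorphism monoid of an $\omega$-categorical structure
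  carry a Hausdorff semigroup topology which does not contain the
  pointwise topology? Can the structure be taken transitive, and the
  topology Polish?
\end{question}

Two lines of earlier work indicate where to look. On the positive
side, Lascar~\cite{Lascar} recovered a \emph{G-finite}
$\omega$-categorical theory from its category of models and elementary
embeddings. Marimon and Pinsker~\cite{MP} proved that automatic
homeomorphicity passes from $\Aut(\A)$ to $\EEmb(\A)$, and noted that
for structures without algebraicity, every isomorphism between monoids
of elementary self-embeddings comes from a bijection of the domains.
On the negative side, reconstruction fails for the structures of
Bodirsky, Evans, Kompatscher and Pinsker~\cite{BEKP}, which are based
on work of Evans and Hewitt~\cite{EH}. These structures are not
G-finite and have algebraicity.

\subsection{This work}
We give a method for proving that the pointwise topology is the
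coarsest Polish one which does not require it to equal the Zariski
topology. It allows us to relax both conditions of~\cite{PS} on the
core. ``Finite'' becomes ``G-finite'', and ``without algebraicity''
becomes ``without non-trivial compact normal subgroups of
automorphisms'' (Theorem~\ref{thm:main}). The method also applies to
model-complete cores themselves, with arbitrary algebraicity. It
therefore covers $\EEmb(\A)$ for every $\omega$-categorical $\A$ which
is G-finite or primitive. In all these cases, every isomorphism onto
the endomorphism monoid of any other $\omega$-categorical structure is
a homeomorphism, and for transitive structures the same is true of
polymorphism clones (Corollary~\ref{cor:reconstruction}). Nothing is
assumed about automatic continuity for the automorphism group.

The proof has two steps. We first express by existential formulas that
two endomorphisms agree at a point of the core. This makes evaluation
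Borel in every Polish semigroup topology. It rests on a lemma of
independent interest: the group of Lascar strong automorphisms is
generated by the pointwise stabilisers of just two models. A Baire
category argument then turns Borel measurability into continuity.

If both conditions on the core fail, the theorem can fail as well. We
construct two transitive $\omega$-categorical structures without
algebraicity whose endomorphism monoids are isomorphic but not
topologically isomorphic, and have no coarsest Polish semigroup
topology (Theorem~\ref{thm:counterexample}). So every version of
Question~\ref{q:ps} has a positive answer. Moreover, absence of
algebraicity, which suffices for reconstruction from $\EEmb(\A)$, does
not suffice for $\End(\A)$ or $\Pol(\A)$. Two shorter examples show
that Theorem~\ref{thm:main} extends neither to all transitive
structures nor to all Hausdorff topologies. We do not settle the
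corresponding problem for automorphism groups of structures without
algebraicity, which goes back to Rubin~\cite{Rubin}; our arguments use
non-invertible maps in an essential way.

Section~\ref{sec:preliminaries} collects the definitions and the known
facts that we use. The positive results are proved in
Section~\ref{sec:positive}, and the examples are given in
Section~\ref{sec:counterexamples}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Structures and their symmetries}
Structures are relational and have countable signatures. Apart from
the monster model of Subsection~\ref{sec:lascar} and its
substructures, they are at most countable. The domain of $\A$ is $A$,
and maps are composed from right to left. We call $\A$
\emph{$\omega$-categorical} if $\Aut(\A)$ has finitely many orbits on
$A^n$ for every $n$, so finite structures are included. In this case
$\EEmb(\A)$ is the pointwise closure of $\Aut(\A)$ in $A^A$.

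The structure $\A$ is \emph{transitive} or \emph{primitive} if the
action of $\Aut(\A)$ on $A$ is. For finite $Y\subseteq A$, the set
$\acl(Y)$ consists of the elements with finite orbit under the
pointwise stabiliser $\Stab(Y)$. If $\A$ is $\omega$-categorical, then
$\acl(Y)$ is finite, and every elementary embedding $f$ maps it onto
$\acl(f(Y))$. We say that $\A$ has \emph{no algebraicity} if
$\acl(Y)=Y$ for all finite $Y$.

The clone $\Pol(\A)$ consists of the homomorphisms $\A^n\to\A$ for
$n\geq1$. Every pointwise closed monoid or clone on a countable set is
of the form $\End(\A)$ or $\Pol(\A)$, respectively. The following is a
standard consequence of K\H{o}nig's lemma.

\begin{lemma}\label{lem:compactness}
  Let $\A$ be $\omega$-categorical and let $(f_n)$ be a sequence of
  maps from a countable set to $A$. After passing to a subsequence,
  there are $g_n\in\Aut(\A)$ such that $(g_nf_n)$ converges pointwise.
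\end{lemma}

\subsection{Topologies}
We write $\TT_{pw}$ for the pointwise topology. A \emph{semigroup
  topology} is one for which composition is jointly continuous. A
\emph{Polish clone topology} consists of a Polish topology on each
arity of a clone such that composition is continuous.

We use the following facts on Polish spaces; see~\cite{Kechris}.
Analytic sets are closed under countable unions and intersections, and
under continuous images and preimages. The pieces of a countable
partition into analytic sets are Borel. A continuous injection has
Borel image and Borel inverse. Borel sets have the Baire property.
Finally, a continuous bijective homomorphism between Polish groups is
a homeomorphism.

From the theory of the Zariski topology we need only one lemma.

\begin{lemma}[{\cite{EJMMMP,EJMPP}; see~\cite[Lemma~2.3]{PS}}]
  \label{lem:image-open}
  Let $\A$ be $\omega$-categorical without algebraicity and let
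  $b\in A$. Then $\set{x\in\End(\A)}{b\in\Img(x)}$ is open in every
  Hausdorff semigroup topology on $\End(\A)$.
\end{lemma}

\subsection{Cores}
An $\omega$-categorical structure $\Co$ is a \emph{model-complete
  core} if $\End(\Co)=\EEmb(\Co)$. Every $\omega$-categorical
structure $\A$ is homomorphically equivalent to such a structure
$\Co$, which is unique up to isomorphism~\cite{Bodirsky}. Every
homomorphism $\Co\to\A$ is an embedding~\cite[Lemma~2.5]{PS}. We
therefore regard $\Co$ as a substructure of $\A$, and homomorphisms
$\A\to\Co$ as endomorphisms of $\A$. Two consequences will be used
throughout:
\begin{itemize}
\item every endomorphism of $\A$ is injective on $C$;
\item every homomorphism $\A\to\Co$ restricts to an elementary
  self-embedding of $\Co$.
\end{itemize}
Following~\cite{PS}, we say that $\A$ has a \emph{mobile core} if each
element of $A$ lies in the image of a homomorphism from $\A$ into some
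copy of $\Co$ in $\A$. Transitive structures have a mobile core.

\begin{lemma}\label{lem:pointed}
  Let $N$ be an elementary substructure of $\Co$ and let $a\in N$.
  Then some $k\in\End(\A)$ satisfies $k(A)\subseteq N$ and $k(a)=a$.
\end{lemma}
\begin{proof}
  Take a homomorphism $c\colon\A\to\Co$. The elements $a$ and $c(a)$
  have the same type in $\Co$, so there is an isomorphism
  $(\Co,c(a))\to(N,a)$. Compose it with $c$.
\end{proof}

Automorphisms of $\Co$ need not extend to endomorphisms of $\A$, but
countably many of them do after $\Co$ has been moved.

\begin{lemma}\label{lem:extension}
  For every countable $\Lambda\subseteq\Aut(\Co)$ there are
  $e\in\EEmb(\A)$ and $u_\lambda\in\End(\A)$, $\lambda\in\Lambda$,
  such that $u_\lambda e\vert_C=e\lambda$.
\end{lemma}
\begin{proof}
  A tuple in $C$ satisfies the same existential positive formulas in
  $\A$ as in $\Co$, because a homomorphism $\A\to\Co$ is elementary on
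  $\Co$. Hence each $\lambda$, viewed as a partial map on $\A$,
  preserves existential positive formulas. By compactness, there is a
  countable elementary extension $\A_1$ of $\A_0:=\A$ such that each
  $\lambda$ extends to a homomorphism $\A_0\to\A_1$. These
  homomorphisms are partial maps on $\A_1$ which again preserve
  existential positive formulas, so the step can be repeated. In the
  union of the resulting elementary chain, every $\lambda$ extends to
  an endomorphism. Take an isomorphism from the union onto $\A$, and
  let $e$ be its restriction to $A$.
\end{proof}

\subsection{Lascar groups}
\label{sec:lascar}
We refer to~\cite{TZ} for the model theory used here. Let
$\kappa:=(2^{\aleph_0})^+$, and let $\M$ be a $\kappa$-saturated and
strongly $\kappa$-homogeneous elementary extension of $\Co$. If $\Co$
is finite, then $\M=\Co$. A \emph{model} is an elementary substructure
of $\M$. We write $\Aut(\M/Y)$ for the pointwise stabiliser of $Y$.
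For finite $Y$, the group $\Autf(\M/Y)$ of \emph{Lascar strong}
automorphisms is generated by the groups $\Aut(\M/N)$, where $N$
ranges over the countable models containing $Y$.

\begin{definition}[{\cite{Lascar}}]
  The structure $\Co$ is \emph{G-finite} if the Lascar group
  $\Aut(\M/Y)/\Autf(\M/Y)$ is finite for every finite $Y\subseteq C$.
\end{definition}

Our proofs use this condition only for one-element sets $Y$. They
frequently return from $\M$ to $\Co$ in the following way.

\begin{remark}\label{rem:pullback}
  Every countable subset of $\M$ is contained in a countable model
  $C^*\supseteq C$, which can be chosen invariant under countably many
  given automorphisms. There is an isomorphism
  $\theta\colon C^*\to\Co$, and it can be chosen to fix a given
  element of $C$. If $y\colon\A\to\M$ is a homomorphism with image in
  $C^*$, then $\theta y\in\End(\A)$. In particular, every homomorphism
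  $\A\to\M$ is elementary on $\Co$.
\end{remark}

In the next lemma and in Section~\ref{sec:positive}, $\acl$ is
computed in $\Co$, or equivalently in $\M$.

\begin{lemma}\label{lem:two-copies}
  For every $a\in C$ there are homomorphisms $d_1,d_2\colon\A\to\Co$
  fixing $a$ such that $d_1(A)\cap d_2(A)\subseteq\acl(a)$ and
  $d_2=\rho d_1$ for some $\rho\in\Autf(\M/a)$.
\end{lemma}
\begin{proof}
  By Neumann's lemma and compactness, for every subset $B$ of $\M$ of
  size less than $\kappa$ there is an elementary embedding
  $f\colon\Co\to\M$ which fixes $a$ and satisfies
  $f(C)\cap B\subseteq\acl(a)$. Recursively, we obtain $\kappa$ many
  such embeddings whose images pairwise intersect in $\acl(a)$. Two of
  them, say $f_1$ and $f_2$, have the same type over $C$. Thus
  $f_2=\rho_0f_1$ with $\rho_0\in\Aut(\M/C)$. Choose
  $\nu\in\Aut(\M/a)$ which maps $f_1(C)\cup f_2(C)$ into $C$, and take
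  $k$ from Lemma~\ref{lem:pointed} with $N=C$. Then $d_i:=\nu f_ik$
  and $\rho:=\nu\rho_0\nu^{-1}$ are as required.
\end{proof}

\section{Two sufficient conditions for Polish topologies}
\label{sec:positive}

\subsection{The results}

\begin{theorem}\label{thm:main}
  Let $\A$ be an $\omega$-categorical structure with model-complete
  core $\Co$. Suppose that $\A$ is itself a model-complete core, or
  that $\A$ has no algebraicity and a mobile core. Then the pointwise
  topology is the coarsest Polish semigroup topology on $\End(\A)$,
  provided that one of the following holds:
  \begin{enumerate}[label=(\roman*)]
  \item\label{item:gfinite} $\Co$ is G-finite;
  \item\label{item:compact} $\Aut(\Co)$ has no non-trivial compact
    normal subgroup.
  \end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:reconstruction}
  Let $\A$ satisfy the hypotheses of Theorem~\ref{thm:main}, and let
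  $\B$ be any $\omega$-categorical structure.
  \begin{enumerate}[label=(\roman*)]
  \item Every monoid isomorphism $\End(\A)\to\End(\B)$ is a
    homeomorphism.
  \item If $\A$ is transitive, then the pointwise topology is the
    coarsest Polish clone topology on $\Pol(\A)$, and every clone
    isomorphism $\Pol(\A)\to\Pol(\B)$ is a homeomorphism. If such an
    isomorphism exists, then $\A$ and $\B$ are primitively positively
    bi-interpretable.
  \end{enumerate}
\end{corollary}

Before turning to the proofs, we record some instances.

\begin{corollary}\label{cor:examples}
  The pointwise topology is the coarsest Polish semigroup topology on
  each of the following monoids:
  \begin{enumerate}[label=(\roman*)]
  \item $\EEmb(\B)$, where $\B$ is $\omega$-categorical and either
    G-finite or primitive;
  \item the monoid of injective linear maps on a countable vector
    space over a finite field;
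  \item $\End(\A)$, where $\A$ is transitive, $\omega$-categorical and
    without algebraicity, and its model-complete core is finite,
    primitive or without algebraicity;
  \item $\End(\Gr)$, where $\Gr$ is the structure
    of~\cite[Definition~4.1]{PS}.
  \end{enumerate}
\end{corollary}
\begin{proof}
  The expansion of $\B$ by all definable relations is a model-complete
  core with endomorphism monoid $\EEmb(\B)$. Finite structures are
  G-finite. The orbits of a compact normal subgroup are finite blocks,
  so such a subgroup is trivial for an infinite primitive structure
  and for a structure without algebraicity. This gives (i) and (iii).

  The structure $\Gr$ is transitive and has no algebraicity, and its
  core is interdefinable with an infinite perfect
  matching~\cite[Lemma~4.6, Remark~4.10]{PS}. It remains to see that
  this matching and the vector spaces are G-finite. Let
  $\sigma\in\Aut(\M/Y)$ and let $N\supseteq Y$ be a countable model.
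  Adjoin to $\acl(Y)$ countably many edges, respectively vectors,
  which are independent from $N\cup\sigma(N)$. They generate a model
  $N'$ such that $\sigma\vert_N\cup\id_{N'}$ is elementary. Hence
  $\sigma\in\Aut(\M/N')\Aut(\M/N)$, and the Lascar groups are trivial.
\end{proof}

For the rest of this section we fix an $\omega$-categorical structure
$\A$, a copy $\Co\subseteq\A$ of its model-complete core, and a
homomorphism $c\colon\A\to\Co$. We also fix a Polish semigroup
topology $\TT$ on $S:=\End(\A)$, and define
\[
  \pi\colon S\to\End(\Co),\qquad \pi(x):=cx\vert_C .
\]
We call $\pi$ \emph{Borel} if it is Borel from $\TT$ to $\TT_{pw}$.
Subsections~\ref{sec:two-models} and~\ref{sec:borel} show that each of
the conditions~\ref{item:gfinite} and~\ref{item:compact} makes $\pi$
Borel. Subsection~\ref{sec:continuity} deduces
Theorem~\ref{thm:main} from this.

\subsection{Two models suffice}
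\label{sec:two-models}
The proof of the following lemma uses a type which is extremal in the
fundamental order of Lascar and Poizat~\cite{LP}. Such types are
related to Lascar groups in Hrushovski's work~\cite{Hrushovski} as
well.

\begin{lemma}\label{lem:two-models}
  For every $a\in C$ there are elementary substructures $N_1,N_2$ of
  $\Co$ containing $a$ such that $\Autf(\M/a)$ is generated by
  $\Aut(\M/N_1)$ and $\Aut(\M/N_2)$.
\end{lemma}
\begin{proof}
  We add a constant for $a$ to the language, so that all models
  contain $a$ and all automorphisms fix it. It suffices to find two
  countable models with the required property, since an automorphism
  of $\M$ then moves both into $C$.

  Let $p(\bar y)$ be the complete type of an enumeration of $C$. Every
  realisation of $p$ enumerates a model. Call a set $\Phi$ of formulas
  $\varphi(\bar x,\bar y)$ \emph{omissible} if, for a model $Q$, the
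  set
  \begin{equation}\label{eq:omit}
    p(\bar y)\cup
    \set{\neg\varphi(\bar q,\bar y)}{\varphi\in\Phi,\ \bar q\text{ in }Q}
  \end{equation}
  is consistent. By compactness, this means that all sentences
  \[
    \forall\bar x_1\dots\forall\bar x_m\,\exists\bar y\,
    \Big(\psi(\bar y)\wedge\bigwedge_{i\leq m}\neg\varphi_i(\bar x_i,\bar y)\Big),
    \qquad \psi\in p,\ \varphi_1,\dots,\varphi_m\in\Phi,
  \]
  are true. So omissibility does not depend on $Q$ and has finite
  character. Fix a maximal omissible set $\Phi$.

  Let $N^+\supseteq C$ be a model of size at most $2^{\aleph_0}$ which
  realises all types of countable tuples over $C$. Let $\bar n$
  realise~\eqref{eq:omit} for $Q=N^+$, and let $N$ be the model
  enumerated by $\bar n$. For a model $Q\subseteq N^+$, consider the
  set of all $\varphi$ such that $\varphi(\bar x,\bar n)$ has no
  solution in $Q$. It is omissible and contains $\Phi$, so it equals
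  $\Phi$. Hence every formula $\varphi(\bar x,\bar n)$ with a solution
  in $N^+$ has one in $Q$. In particular,
  \begin{equation}\label{eq:fs}
    \tp(C/N)\text{ is finitely satisfiable in every model }Q\subseteq N^+ .
  \end{equation}

  Let $L$ be the group generated by $\Aut(\M/C)$ and $\Aut(\M/N)$. We
  must show that $\Aut(\M/Q)\subseteq L$ for every countable model
  $Q$. After conjugating by an element of $\Aut(\M/C)$, we may assume
  that $Q\subseteq N^+$. Let $g\in\Aut(\M/Q)$. By~\eqref{eq:fs}, the
  type $\tp(C/N)$ extends to a complete type over $N\cup C\cup g(C)$
  which is finitely satisfiable in $Q$. A realisation of this
  extension has the form $\sigma(C)$ with $\sigma\in\Aut(\M/N)$. The
  enumerated sets $C$ and $g(C)$ have the same type over $Q$, and so
  by finite satisfiability they have the same type over $\sigma(C)$.
  Thus some
  \[
    h\in\Aut(\M/\sigma(C))=\sigma\Aut(\M/C)\sigma^{-1}\subseteq L
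  \]
  agrees with $g$ on $C$. It follows that
  $g\in h\Aut(\M/C)\subseteq L$.
\end{proof}

\subsection{Borel measurability}
\label{sec:borel}
Fix $a\in C$ and take $N_1,N_2$ from Lemma~\ref{lem:two-models}. By
Lemma~\ref{lem:pointed} there are $k_1,k_2\in S$ with $k_i(a)=a$ and
$k_i(A)\subseteq N_i$.

\begin{definition}
  Let $\B$ be $\A$ or $\M$, and let $y,y'\colon\A\to\B$ be
  homomorphisms. We write $y\sim y'$ if there are homomorphisms
  $y=y_0,y_1,\dots,y_m=y'$ from $\A$ to $\B$ such that for every
  $1\leq j\leq m$ we have $y_{j-1}k_1=y_jk_1$ or $y_{j-1}k_2=y_jk_2$.
\end{definition}

This is an equivalence relation, and $y\sim y'$ implies $y(a)=y'(a)$.
For $\B=\A$, it is a countable union of projections of $\TT$-closed
sets, and hence an analytic subset of $S^2$. For $\B=\M$, only
finitely many maps are involved in a given chain. So the isomorphism
$\theta$ of Remark~\ref{rem:pullback} can be chosen to turn finitely
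many relations $y\sim y'$ in $\M$ into relations
$\theta y\sim\theta y'$ in $S$.

\begin{lemma}\label{lem:zigzag}
  If $y\colon\A\to\M$ is a homomorphism and $\sigma\in\Autf(\M/y(a))$,
  then $y\sim\sigma y$.
\end{lemma}
\begin{proof}
  The restriction $y\vert_C$ extends to an automorphism of $\M$. By
  the choice of $N_1$ and $N_2$, we can therefore write
  $\sigma=\sigma_1\cdots\sigma_m$, where each $\sigma_j$ fixes
  $y(N_1)$ or $y(N_2)$ pointwise. Put
  $y_j:=\sigma_1\cdots\sigma_jy$. If $\sigma_j$ fixes $y(N_i)$, then
  $y_jk_i=y_{j-1}k_i$.
\end{proof}

\begin{proposition}\label{prop:borel-gfinite}
  If $\Co$ is G-finite, then $\pi$ is Borel.
\end{proposition}
\begin{proof}
  Since $a\in C$ is arbitrary, it suffices to show that the fibres of
  $x\mapsto cx(a)$ are Borel. Consider the analytic relation
  \[
    R:=\set{(x,x')\in S^2}{ucx\sim ucx'\text{ for some }u\in S}.
  \]
  If $(x,x')\in R$, then $ucx(a)=ucx'(a)$. As $u$ is injective on $C$,
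  we get $cx(a)=cx'(a)$.

  Call $x$ and $x'$ \emph{equivalent} if $ccx(a)=ccx'(a)=:b$ and some
  $\sigma\in\Autf(\M/b)$ satisfies $\sigma ccx\vert_C=ccx'\vert_C$.
  The elementary embeddings $\Co\to\M$ sending $a$ to $b$ form a
  single orbit under $\Aut(\M/b)$. By G-finiteness, they form finitely
  many orbits under $\Autf(\M/b)$. So there are only countably many
  equivalence classes.

  If $x$ and $x'$ are equivalent, then $ccx\sim\sigma ccx\sim ccx'$ in
  $\M$. The first relation is Lemma~\ref{lem:zigzag}, and the second
  holds because $k_1(A)\subseteq C$. Applying a suitable $\theta$, we
  see that $u:=\theta c$ witnesses $(x,x')\in R$.

  Each fibre is thus a countable union of sections of $R$, and hence
  analytic. There are countably many fibres, so they are Borel.
\end{proof}

Without G-finiteness, we can still recover the algebraic closure of
$cx(a)$.

\begin{lemma}\label{lem:borel-acl}
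  The fibres of the map $x\mapsto\acl(cx(a))$ on $S$ are Borel.
\end{lemma}
\begin{proof}
  Take $d_1,d_2,\rho$ from Lemma~\ref{lem:two-copies}. Let $R$ be the
  set of pairs $(x,x')$ for which there are $u,y,v,v'\in S$ with
  \begin{equation}\label{eq:certificate}
    ucx\sim yd_iv\quad\text{and}\quad ucx'\sim yd_iv'
    \qquad\text{for }i=1,2.
  \end{equation}
  The relation $R$ is analytic. We show that $(x,x')\in R$ if and only
  if $\acl(cx(a))=\acl(cx'(a))$. This suffices, since the map has only
  countably many values.

  Assume~\eqref{eq:certificate}. Then $ucx(a)=yd_1v(a)=yd_2v(a)$.
  Since $y$ is injective on $C$, we have
  $d_1v(a)=d_2v(a)\in\acl(a)$. Therefore
  \[
    cucx(a)\in cy(\acl(a))=\acl(cy(a)).
  \]
  Both $cucx(a)$ and $cy(a)$ have the same type as $a$, so their
  algebraic closures have the same finite size. These closures are
  consequently equal. The same argument applies to $x'$. Hence
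  $\acl(cucx(a))=\acl(cucx'(a))$, and as $cu\vert_C$ is elementary,
  $\acl(cx(a))=\acl(cx'(a))$.

  For the converse, assume that $\acl(cx(a))=\acl(cx'(a))$. Put
  $y_0:=ccx$, $y_0':=ccx'$, $b:=y_0(a)$ and $b':=y_0'(a)$. Then
  $\acl(b)=\acl(b')$. So the same models contain $b$ and $b'$, and
  $\Autf(\M/b)=\Autf(\M/b')$.

  The model $cd_1(C)$ contains $c(a)$, which has the same type as $b$.
  Choose $\nu\in\Aut(\M)$ which maps $cd_1(C)$ onto $C$ and $c(a)$ to
  $b$, and put $\tilde y:=\nu c\colon\A\to\M$. Then
  $\gamma:=\tilde yd_1\vert_C$ is an automorphism of $\Co$. The maps
  $v:=\gamma^{-1}y_0$ and $v':=\gamma^{-1}y_0'$ lie in $S$, and
  \[
    \tilde yd_1v=y_0,\qquad\tilde yd_1v'=y_0'.
  \]
  Extend $\tilde y\vert_C$ to $\mu\in\Aut(\M)$. Since $\mu(a)=b$, the
  automorphism $\rho':=\mu\rho\mu^{-1}$ lies in $\Autf(\M/b)$. The
  images of $d_1$ and $d_2$ lie in $C$, so
  $\tilde yd_2=\mu\rho d_1=\rho'\tilde yd_1$. Now
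  Lemma~\ref{lem:zigzag} gives
  \[
    \tilde yd_2v=\rho'y_0\sim y_0,\qquad
    \tilde yd_2v'=\rho'y_0'\sim y_0'.
  \]
  For a suitable $\theta$, the maps $u:=\theta c$ and
  $y:=\theta\tilde y$ satisfy~\eqref{eq:certificate}.
\end{proof}

\begin{proposition}\label{prop:borel-compact}
  If $\Aut(\Co)$ has no non-trivial compact normal subgroup, then
  $\pi$ is Borel.
\end{proposition}
\begin{proof}
  Let $\iota$ send $f\in\End(\Co)$ to the family
  $(\acl(f(a)))_{a\in C}$. This is a continuous map into a product of
  countable discrete spaces, and $\iota\pi$ is Borel by
  Lemma~\ref{lem:borel-acl}. So it suffices to show that $\iota$ is
  injective.

  Suppose that $\iota(f)=\iota(f')$. Then $f'(a)\in f(\acl(a))$ for
  all $a$. Hence $z:=f^{-1}f'$ is an elementary self-embedding of
  $\Co$ with $z(a)\in\acl(a)$ for all $a$. It maps each finite set
  $\acl(a)$ injectively into itself, so it is an automorphism. The
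  automorphisms with this property form a closed normal subgroup with
  finite orbits, which is compact. Therefore $z=\id$ and $f=f'$.
\end{proof}

\subsection{From measurability to continuity}
\label{sec:continuity}
The next lemma is a simple form of a familiar category argument for
group actions.

\begin{lemma}\label{lem:generic-value}
  Let a group $\Lambda$ act by homeomorphisms on a Polish space $X$,
  and let $w\in X$ have a dense orbit. Let $\beta$ be a Borel
  equivariant map from $X$ to a countable $\Lambda$-set $Y$. Then
  there is a unique $y\in Y$ such that $\beta^{-1}(y)$ is comeagre in
  some open neighbourhood $O$ of $w$. Every $\lambda\in\Lambda$ with
  $\lambda w\in O$ fixes $y$.
\end{lemma}
\begin{proof}
  For $y\in Y$, let $O_y$ be the largest open set in which
  $\beta^{-1}(y)$ is comeagre. These sets are pairwise disjoint, and
  $\lambda O_y=O_{\lambda y}$. By the Baire property, one of them is
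  non-empty and so meets the orbit of $w$. Hence $w\in O_y$ for
  exactly one $y$. If $\lambda w\in O_y$, then $O_y$ meets
  $O_{\lambda y}$, and so $\lambda y=y$.
\end{proof}

We call $y$ the \emph{generic value} of $\beta$ at $w$. It need not
equal $\beta(w)$, and the work in the next two proofs lies in relating
the two.

\begin{proposition}\label{prop:core}
  Suppose that $\A=\Co$ and $c=\id$. If $\pi$ is Borel, then
  $\TT\supseteq\TT_{pw}$.
\end{proposition}
\begin{proof}
  Let $s_n\to s$ in $\TT$ and let $a\in C$. We must show that
  $s_n(a)=s(a)$ for all large $n$. Put $G:=\Aut(\Co)$, and let
  $\Delta$ be a countable subgroup which is dense in the pointwise
  topology.

  Choose automorphisms of $\M$ as follows: $\sigma_n$ with
  $\sigma_ns=s_n$; for $g\in\Delta$, some $\sigma_g$ with
  $\sigma_gs=sg$; and for each element $d\notin s(C)$ of $\M$, some
  $\sigma_d$ which fixes $s(C)$ pointwise and moves $d$. The last
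  choice is possible because $s(C)$ is a model. There is a countable
  model $C^*\supseteq C$ which is invariant under all $\sigma_n$, all
  $\sigma_g$, and all $\sigma_d$ with $d\in C^*\setminus s(C)$. Take
  an isomorphism $\theta\colon C^*\to\Co$, and put $w:=\theta s$ and
  $w_n:=\theta s_n$. Since $\theta\vert_C\in S$, we have $w_n\to w$ in
  $\TT$. Moreover:
  \begin{enumerate}[label=(\arabic*)]
  \item $w_n=\gamma_nw$ for some $\gamma_n\in G$;
  \item $wg\in Gw$ for every $g\in\Delta$;
  \item every element of $C$ which is fixed by
    $\set{\gamma\in G}{\gamma w=w}$ lies in $w(C)$.
  \end{enumerate}

  Let $X$ be the $\TT$-closure of $Gw$. The group $G$ acts on $X$ by
  homeomorphisms from the left. By~(2), the group $\Delta$ acts on $X$
  by homeomorphisms from the right. For $w'\in Gw$ and $b\in C$, let
  $\val(w',b)$ be the generic value at $w'$ of the Borel map
  $x\mapsto x(b)$. Uniqueness of generic values gives
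  \[
    \val(\gamma w',b)=\gamma\val(w',b),\qquad
    \val(w'g,b)=\val(w',g(b))\qquad(\gamma\in G,\ g\in\Delta).
  \]
  By the first equation and~(3), there is a map $z\colon C\to C$ with
  $\val(w,b)=wz(b)$. If $g\in\Delta$ and $wg=\gamma w$, then
  \[
    wzg(b)=\val(wg,b)=\gamma\val(w,b)=\gamma wz(b)=wgz(b).
  \]
  So $z$ commutes with $\Delta$.

  All elements of $S$ are elementary, so $z(a)$ has the same type as
  $a$. Hence $gz(a)=a$ for some $g\in\Delta$, and then
  $\val(w,g(a))=wzg(a)=w(a)$. Since $\gamma_nw\to w$,
  Lemma~\ref{lem:generic-value} shows that $\gamma_n$ fixes $w(a)$ for
  all large $n$. For these $n$ we have $w_n(a)=w(a)$, that is,
  $s_n(a)=s(a)$.
\end{proof}

\begin{proposition}\label{prop:noalg}
  Suppose that $\A$ has no algebraicity and that $\pi$ is Borel. If
  $a\in C$ and $c(a)=a$, then the map $x\mapsto x(a)$ is continuous
  with respect to $\TT$.
\end{proposition}
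\begin{proof}
  Let $s_n\to s$ in $\TT$. We first show that
  \begin{equation}\label{eq:in-core}
    cs_n(a)=cs(a)\quad\text{for all large }n.
  \end{equation}
  Choose $\sigma_n\in\Aut(\M)$ with $\sigma_n\pi(s)=\pi(s_n)$. Take a
  countable model $C^*\supseteq C$ which is invariant under all
  $\sigma_n$, and an isomorphism $\theta\colon C^*\to\Co$. Put
  \[
    w:=\theta csc,\qquad w_n:=\theta cs_nc,\qquad
    \lambda_n:=\theta\sigma_n\theta^{-1}\in\Aut(\Co).
  \]
  Then $w_n=\lambda_nw$. Since $\theta c\in S$, we have $w_n\to w$ in
  $\TT$. Let $\Lambda$ be the group generated by the $\lambda_n$, and
  take $e$ and $u_\lambda$ from Lemma~\ref{lem:extension}. Let $X$ be
  the $\TT$-closure of $\set{e\lambda w}{\lambda\in\Lambda}$.

  We have $u_\lambda e\mu w=e\lambda\mu w$ for all
  $\lambda,\mu\in\Lambda$. By continuity, left multiplication by
  $u_\lambda$ maps $X$ into itself, and the identities
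  $u_\lambda u_\mu x=u_{\lambda\mu}x$ and $u_{\id}x=x$ hold for all
  $x\in X$. Thus $\Lambda$ acts on $X$ by homeomorphisms, and $ew$ has
  a dense orbit.

  By Lemma~\ref{lem:image-open}, the condition
  $\Img(x)\subseteq e(C)$ is $\TT$-closed, so it holds for all
  $x\in X$. Let $F:=\acl(a)\subseteq C$, and define
  \[
    \beta\colon X\to C^F,\qquad\beta(x):=e^{-1}x\vert_F .
  \]
  This map is equivariant. It is also Borel, because
  $ce\,\beta(x)=\pi(x)\vert_F$ and $ce$ is injective on $C$. Let $y$
  be its generic value at $ew$, with neighbourhood $O$ as in
  Lemma~\ref{lem:generic-value}.

  Take $d_1,d_2$ from Lemma~\ref{lem:two-copies}. By
  Lemma~\ref{lem:image-open}, the set
  \[
    U:=\set{x\in X}{ew(a)\in\Img(xd_1)\cap\Img(xd_2)}
  \]
  is an open neighbourhood of $ew$ in $X$. Every $x\in U$ is injective
  on $C$, so it satisfies $ew(a)\in x(F)$. Some $x\in O\cap U$ has
  $\beta(x)=y$, and therefore $w(a)$ is an entry of $y$. For large $n$
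  we have $e\lambda_nw=ew_n\in O$. Then $\lambda_n$ fixes $y$, and in
  particular it fixes $w(a)$. So $w_n(a)=w(a)$, which
  gives~\eqref{eq:in-core} because $c(a)=a$.

  Finally, $s(a)\in\Img(sc)$. By Lemma~\ref{lem:image-open}, for all
  large $n$ there is $a_n\in C$ with $s_n(a_n)=s(a)$. Together
  with~\eqref{eq:in-core} this yields $cs_n(a_n)=cs(a)=cs_n(a)$. Since
  $cs_n$ is injective on $C$, we get $a_n=a$, and so $s_n(a)=s(a)$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
  Let $\TT$ be a Polish semigroup topology on $\End(\A)$. By
  Propositions~\ref{prop:borel-gfinite} and~\ref{prop:borel-compact},
  the map $\pi$ is Borel for every choice of $\Co$ and $c$. If $\A$ is
  a model-complete core, we apply Proposition~\ref{prop:core}.
  Otherwise, let $a\in A$. As the core is mobile, we may choose $\Co$
  to contain $a$. By Lemma~\ref{lem:pointed}, we may choose $c$ to fix
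  $a$. Proposition~\ref{prop:noalg} then shows that evaluation at $a$
  is continuous.
\end{proof}

\begin{remark}\label{rem:borel}
  Conditions~\ref{item:gfinite} and~\ref{item:compact} were used only
  to show that $\pi$ is Borel. Without them, the proof still shows
  that $\TT\supseteq\TT_{pw}$ for every Polish semigroup topology
  $\TT$ in which the $\TT_{pw}$-open sets are Borel.
\end{remark}

\subsection{Reconstruction}

\begin{lemma}\label{lem:inverse}
  Let $\A$ and $\B$ be $\omega$-categorical, and let $\Phi$ be an
  isomorphism $\End(\A)\to\End(\B)$ or $\Pol(\A)\to\Pol(\B)$. If
  $\Phi^{-1}$ is continuous, then so is $\Phi$.
\end{lemma}
\begin{proof}
  All limits in this proof are pointwise. The restriction of $\Phi$ to
  $\Aut(\A)$ is a homeomorphism onto $\Aut(\B)$, as both groups are
  Polish. Suppose that automorphisms $g_n$ converge to
  $f\in\EEmb(\A)$. Then $g_n^{-1}g_m\to\id$ as $n,m\to\infty$, so
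  $(\Phi(g_n))$ converges. By continuity of $\Phi^{-1}$, its limit is
  $\Phi(f)$.

  Let $t$ be in the domain of $\Phi$, and let $b\in\Img(\Phi(t))$. We
  claim that there is a finite $F\subseteq\Img(t)$ such that $\Phi(h)$
  fixes $b$ for all $h\in\Stab(F)$. Otherwise, there are automorphisms
  $h_n$ with $h_nt\to t$ and $\Phi(h_n)(b)\neq b$. By
  Lemma~\ref{lem:compactness}, after passing to a subsequence there
  are automorphisms $g_n$ such that $g_n\to f$ and $g_nh_n\to f'$ for
  some $f,f'\in\EEmb(\A)$. Then $ft=f't$, so $\Phi(f)$ and $\Phi(f')$
  agree at $b$. But $\Phi(g_n)(b)\neq\Phi(g_nh_n)(b)$ for all $n$,
  which contradicts the previous paragraph.

  Now let $s_n\to s$. It suffices to find a subsequence along which
  $(\Phi(s_n))$ converges, because the limit must then be $\Phi(s)$.
  By Lemma~\ref{lem:compactness}, we may assume that
  $\Phi(h_ns_n)\to\Phi(t)$ for some automorphisms $h_n$ and some $t$.
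  Then $h_ns_n\to t$. Given an argument $\bar b$, put
  $b:=\Phi(t)(\bar b)$ and take $F=t(F_0)$ from the claim, with $F_0$
  finite. For large $n$, the maps $h_ns$ and $t$ agree on $F_0$. So
  $h_mh_n^{-1}\in\Stab(F)$ for large $m$ and $n$. Hence
  $\Phi(h_n)^{-1}(b)$ is eventually constant, and it eventually equals
  $\Phi(s_n)(\bar b)$.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{cor:reconstruction})]
  (i) Pulling back the pointwise topology along an isomorphism $\Phi$
  gives a Polish semigroup topology on $\End(\A)$. By
  Theorem~\ref{thm:main}, the map $\Phi^{-1}$ is continuous, and
  Lemma~\ref{lem:inverse} applies.

  (ii) Consider a Polish clone topology on $\Pol(\A)$, and let
  $a_1,\dots,a_n\in A$. Choose $g_i\in\Aut(\A)$ with $g_i(a_1)=a_i$.
  The map $f\mapsto f(g_1,\dots,g_n)$ is continuous and takes values
  in $\End(\A)$. By Theorem~\ref{thm:main}, its composition with
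  evaluation at $a_1$ is continuous. This composition is evaluation at
  $(a_1,\dots,a_n)$. The statement on isomorphisms follows as in~(i).
  Finally, $\omega$-categorical structures with topologically
  isomorphic polymorphism clones are primitively positively
  bi-interpretable by~\cite{BP}.
\end{proof}

\section{Counterexamples}
\label{sec:counterexamples}

The main goal of this section is the following theorem.

\begin{theorem}\label{thm:counterexample}
  There are transitive $\omega$-categorical structures $\A$ and $\A'$
  without algebraicity such that:
  \begin{enumerate}[label=(\roman*)]
  \item $\End(\A)$ and $\End(\A')$ are isomorphic as monoids, but not
    as topological monoids;
  \item $\Pol(\A)$ and $\Pol(\A')$ are isomorphic as clones, but not
    as topological clones;
  \item there is a Polish semigroup topology $\TT$ on $\End(\A)$ such
    that no Hausdorff topology is contained in both $\TT$ and
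    $\TT_{pw}$.
  \end{enumerate}
  In particular, $\TT$ does not contain $\TT_{pw}$, and $\End(\A)$ has
  no coarsest Polish semigroup topology.
\end{theorem}

As in~\cite{EH,BEKP}, the starting point is a profinite group with a
finite central subgroup which splits off abstractly but not
topologically. We encode it in a monoid by colouring tuples of
unbounded length, a device due to Cherlin and Hrushovski. The central
subgroup produces algebraicity. The new step is to let the resulting
monoid act only through maps which collapse infinite fibres, so that
the algebraicity is confined to the core. By Remark~\ref{rem:borel},
some non-measurable ingredient is unavoidable. Here it is the
character $\chi$ below.

\subsection{Definitions and preliminary properties}
For $n\geq1$, let $P_n$ be the set of triples $(u,v,M)$ consisting of
a column $u$, a row $v$ and an $n\times n$ matrix $M$ over $\F_2$,
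where $u$ and $v$ have length $n$. It is a finite group under
\[
  (u,v,M)(u',v',M'):=(u+u',\,v+v',\,M+M'+uv').
\]
The square of $(u,v,M)$ is $(0,0,uv)$, and $uv$ has rank at most one.
So the central involution $z_n:=(0,0,I_n)$ is a product of $n$ squares,
but not of fewer. Put
\[
  P:=\prod_{n\geq1}P_n,\qquad z:=(z_1,z_2,\dots),\qquad
  z^{(m)}:=(z_1,\dots,z_m,1,1,\dots).
\]
Each $z^{(m)}$ is a product of squares in $P$, and $z^{(m)}\to z$. The
element $z$ is not a product of squares. Since the quotient of $P$ by
the subgroup generated by the squares is a vector space over $\F_2$,
there is a homomorphism $\chi\colon P\to\F_2$ with $\chi(z)=1$.

For $p\in P$, we write the first component of $p$ as
$(u(p),v(p),M(p))$. Let $p_0$ have first component $(0,1,0)$ and all
other components trivial. Replacing $\chi$ by $\chi+v$ if necessary,
we assume that $\chi(p_0)=0$. We use two actions of $P$ on
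$Y:=\F_2^2$:
\[
  p\cdot(i,j):=(i+v(p),\,j+u(p)i+M(p)),\qquad
  p*(i,j):=(i+v(p),\,j+\chi(p)).
\]
The first one is continuous. In both actions, $z$ adds $(0,1)$ and
$p_0$ adds $(1,0)$. So the actions agree on the subgroup
$P_0:=\{1,z,p_0,zp_0\}$, which is transitive on $Y$.

Let $Q_n$ be the quotient of $P_1\times\dots\times P_n$ by the image
of $\{1,z\}$. Consider finite sets equipped, for each $n\geq1$, with a
colouring $\kappa_n$ of their injective $(n+1)$-tuples by elements of
$Q_n$. They can be amalgamated by giving all new tuples the colour
$1$. Let $\X$ be their Fra\"iss\'e limit. It is $\omega$-categorical
and transitive, and it has no algebraicity. Define
\[
  T:=\set{(f,p)\in\Inj(X)\times P}
  {\kappa_n(f(\bar x))=p\,\kappa_n(\bar x)\text{ for all }n\text{ and }\bar x}.
\]
This is a closed submonoid of $\Inj(X)\times P$ which contains
$\Aut(\X)\times\{1\}$ and $(\id,z)$. For $(f,p)\in T$, the map $f$
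determines $p$ up to multiplication by $z$. By uniqueness of
Fra\"iss\'e limits, every $p\in P$ occurs in an invertible element of
$T$.

Put $C:=X\times Y$, and let $T$ act on $C$ in two ways:
\[
  \alpha(f,p)(x,y):=(f(x),\,p\cdot y),\qquad
  \alpha'(f,p)(x,y):=(f(x),\,p*y).
\]
Both $\alpha$ and $\alpha'$ are injective homomorphisms into
$\Inj(C)$, and $\alpha$ is continuous. They agree on
$T_0:=\set{(f,p)\in T}{p\in P_0}$. For $t=(f,p)$, the maps $\alpha(t)$
and $\alpha'(t)$ have the same image $f(X)\times Y$.

\begin{lemma}\label{lem:closed}
  The monoids $\alpha(T)$, $\alpha'(T)$ and $\alpha(T_0)$ are closed
  in $C^C$.
\end{lemma}
\begin{proof}
  Suppose that $\alpha(f_m,p_m)$ or $\alpha'(f_m,p_m)$ converges. Then
  $f_m$ converges to some $f$. By compactness of $P$, we may assume
  that $p_m\to p$. Then $(f,p)\in T$, and $(f,p)\in T_0$ if all $p_m$
  lie in $P_0$. In the first case, the limit is $\alpha(f,p)$. In the
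  second case, it acts on $X$ by $f$ and on $Y$ by adding $(v(p),j)$
  for some $j\in\F_2$. So it is $\alpha'(f,p)$ or $\alpha'(f,pz)$.
\end{proof}

\begin{lemma}\label{lem:sequence}
  There are $t_m\in T$, each a product of squares and of an element of
  $\Aut(\X)\times\{1\}$, such that $\alpha(t_m)\to\alpha(\id,z)$ and
  $\alpha'(t_m)\to\id_C$.
\end{lemma}
\begin{proof}
  Write $z^{(m)}$ as a product of squares and lift the factors to $T$.
  This gives a product of squares $(f_m,z^{(m)})\in T$. The image of
  $z^{(m)}$ in $Q_n$ is trivial for $n\leq m$. So the restriction of
  $f_m$ to any $m$ points is a partial isomorphism of $\X$. Choose
  $g_m\in\Aut(\X)$ such that $g_mf_m$ fixes the first $m$ points in an
  enumeration of $X$, and put $t_m:=(g_mf_m,z^{(m)})$. Then
  $t_m\to(\id,z)$, which gives the first limit. The second one holds
  because $v(z^{(m)})=\chi(z^{(m)})=0$.
\end{proof}

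\begin{lemma}\label{lem:not-isomorphic}
  The topological monoids $\alpha(T)$ and $\alpha'(T)$ are not
  isomorphic.
\end{lemma}
\begin{proof}
  The map $\alpha'(f,p)\mapsto\chi(p)$ is a homomorphism
  $\alpha'(T)\to\F_2$. It is continuous, since $\chi(p)$ can be read
  off from the image of a single point. It is non-zero on the central
  element $\alpha'(\id,z)$. We show that, in contrast, every
  continuous homomorphism $h\colon\alpha(T)\to\F_2$ vanishes on the
  centre.

  If $(f,p)$ is central in $T$, then $f$ commutes with $\Aut(\X)$. As
  $\X$ has no algebraicity, $f=\id$ and so $p\in\{1,z\}$. By
  Lemma~\ref{lem:sequence}, it therefore suffices to show that $h$
  vanishes on the copy of $\Aut(\X)$ in $\alpha(T)$.

  By continuity, $h$ vanishes on $\Stab(F)$ for some finite
  $F\subseteq X$, and hence on all conjugates of this group. Given
  $g\in\Aut(\X)$, take a copy $F'$ of $F$ which is disjoint from
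  $F\cup g(F)$, such that all tuples in $F\cup g(F)\cup F'$ meeting
  both $F'$ and $F\cup g(F)$ have colour $1$. Then
  $g\vert_F\cup\id_{F'}$ is a partial isomorphism. So
  $g\in\Stab(F')\Stab(F)$, and $h$ vanishes at $g$.
\end{proof}

\subsection{Removing algebraicity}
Put $A:=C\times\N$, and let $E$ consist of all maps
\begin{equation}\label{eq:E}
  e\colon(x,n)\mapsto(\alpha(t_0)(x),\,\varepsilon_x(n)),
  \qquad t_0\in T_0,\quad\varepsilon_x\in\Inj(\N)\text{ for }x\in C.
\end{equation}
For $t\in T$ and $\lambda\colon C\to\N$, define a self-map of $A$ by
\[
  [t,\lambda]\colon(x,n)\mapsto
  \big(\alpha(t)(x),\,\lambda(\alpha(t)(x))\big).
\]
Define $[t,\lambda]'$ in the same way, with $\alpha'$ in place of
$\alpha$. Let $S$ consist of $E$ and all maps $[t,\lambda]$, and let
$S'$ consist of $E$ and all maps $[t,\lambda]'$.

\begin{proof}[Proof (of Theorem~\ref{thm:counterexample})]
  We have $[t_1,\lambda_1]=[t_2,\lambda_2]$ if and only if $t_1=t_2$
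  and $\lambda_1,\lambda_2$ agree on the image of $\alpha(t_1)$. For
  $e$ as in~\eqref{eq:E}, one computes
  \[
    [t_1,\lambda_1][t_2,\lambda_2]=[t_1t_2,\lambda_1],\qquad
    [t,\lambda]\,e=[tt_0,\lambda],\qquad
    e\,[t,\lambda]=[t_0t,\lambda^e],
  \]
  where $\lambda^e$ is any map with
  $\lambda^e(\alpha(t_0)(x))=\varepsilon_x(\lambda(x))$ for all
  $x\in C$. The same equality criterion and the same formulas hold for
  the maps $[t,\lambda]'$, because $\alpha(t)$ and $\alpha'(t)$ have
  equal images and $\alpha(t_0)=\alpha'(t_0)$. Hence $S$ and $S'$ are
  monoids, and
  \[
    \Phi\colon S\to S',\qquad\Phi(e):=e,\quad
    \Phi([t,\lambda]):=[t,\lambda]'
  \]
  is an isomorphism.

  By Lemma~\ref{lem:closed}, both monoids are closed. So are the
  clones consisting of the functions
  $(x_1,\dots,x_n)\mapsto s(x_i)$ with $s\in S$, respectively
  $s\in S'$. Let $\A$ and $\A'$ be structures with these polymorphism
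  clones. Then $\End(\A)=S$ and $\End(\A')=S'$.

  The two structures have the same automorphism group, namely the
  group of invertible elements of $E$. It contains all permutations
  within the fibres $\{x\}\times\N$, so there is no algebraicity. The
  group which it induces on $C=X\times Y$ contains $\Aut(\X)$ acting
  on the first coordinate, and it induces all of $P_0$ on the finite
  set $Y$. Thus $\A$ and $\A'$ are $\omega$-categorical and
  transitive.

  The idempotents of $S$ other than the identity are the maps
  $\epsilon=[1,\lambda]$. For each of them,
  $\epsilon S\epsilon=\set{[t,\lambda]}{t\in T}$ is topologically
  isomorphic to $\alpha(T)$. The corresponding monoids in $S'$ are
  topologically isomorphic to $\alpha'(T)$. So (i) follows from
  Lemma~\ref{lem:not-isomorphic}.

  No element of $S$ or $S'$ is constant, so a function
  $(x_1,\dots,x_n)\mapsto s(x_i)$ determines $s$ and $i$. Hence $\Phi$
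  extends to an isomorphism of the clones. A topological isomorphism
  of the clones would restrict to one of the monoids. This proves
  (ii).

  Finally, let $\TT$ be the preimage of the pointwise topology under
  $\Phi$. By Lemma~\ref{lem:sequence}, the sequence $[t_m,0]$
  converges to $[(\id,z),0]$ in $\TT_{pw}$ and to $[1,0]$ in $\TT$.
  These limits are distinct, which proves (iii).
\end{proof}

\subsection{The remaining hypotheses}
Our next example shows that Theorem~\ref{thm:main} needs an assumption
on $\A$ in addition to the conditions on $\Co$. It does not use the
axiom of choice. A discontinuous automorphism of a closed oligomorphic
monoid was first constructed by Bodirsky, Pinsker and
Pongr\'acz~\cite{BPP}.

\begin{proposition}
  There is a transitive $\omega$-categorical structure $\A$ whose
  model-complete core is interdefinable with a pure set, such that
  $\End(\A)$ has no coarsest Polish semigroup topology.
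\end{proposition}
\begin{proof}
  Let $\X$ be the Fra\"iss\'e limit of the finite sets carrying an
  $n$-uniform hypergraph $R_n$ for each $n\geq2$, and put
  $A:=X\times\F_2$. Let $E$ consist of the maps
  $(x,i)\mapsto(g(x),i+\delta(x))$, where $g$ is a self-embedding of
  $\X$ and $\delta\in\F_2^X$. Call $f\in\Inj(X)$ \emph{uniform} if
  each $R_n$ is complete or empty on $f(X)$. Let $J$ consist of the
  maps
  \[
    [f,\varepsilon]\colon(x,i)\mapsto(f(x),\varepsilon(x)),
    \qquad f\text{ uniform},\ \varepsilon\in\F_2^X.
  \]
  Then $E\cup J$ is a closed monoid, and it is $\End(\A)$ for a
  transitive $\omega$-categorical structure $\A$. Fix $f\in\Inj(X)$
  such that all $R_n$ are empty on $f(X)$. The image of $[f,0]$ is
  homomorphically equivalent to $\A$, and its endomorphisms are
  exactly its injective self-maps. So it is the core.

  For uniform $h$, put $\chi(h):=0$ if all $R_n$ are empty on $h(X)$,
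  and $\chi(h):=1$ otherwise. This value does not change if $h$ is
  composed with an injection on the right, or with a self-embedding of
  $\X$ on the left. Moreover, a product $[h,\varepsilon]s$ depends
  only on the map which $s$ induces on $X$. It follows that fixing $E$
  pointwise and sending $[h,\varepsilon]$ to
  $[h,\varepsilon+\chi(h)]$ defines an automorphism $\Phi$ of
  $\End(\A)$.

  Choose $f_n\in\Inj(X)$ which agrees with $f$ on the first $n-1$
  points of $X$, such that $R_n$ is complete on $f_n(X)$ and all other
  relations are empty there. Then $[f_n,0]$ converges to $[f,0]$
  pointwise, and to $[f,1]$ in the Polish topology
  $\Phi^{-1}(\TT_{pw})$. No Hausdorff topology is contained in both
  topologies.
\end{proof}

Lastly, we show that the restriction to Polish topologies matters,
even for the structure $\Gr$ of~\cite{PS}. Its domain is a disjoint
union of copies $K_0,K_1,\dots$ of the complete bipartite graph with
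two countably infinite parts. Its endomorphisms are the maps which
send distinct copies into distinct copies by graph
homomorphisms~\cite[Lemma~4.5]{PS}.

\begin{proposition}
  The monoid $\End(\Gr)$ carries a metrisable semigroup topology which
  does not contain the pointwise topology, although the latter is its
  coarsest Polish semigroup topology.
\end{proposition}
\begin{proof}
  The second assertion is part of Corollary~\ref{cor:examples}. Let
  $I$ be the ideal of those endomorphisms which are constant on each
  part of each $K_i$. For $s\in I$, obtain $s^*\in I$ by exchanging
  the two values of $s$ on every $K_i$. Then $s^*$ differs from $s$ on
  every $K_i$. We have $(st)^*=s^*t$ whenever $s\in I$, and
  $(st)^*=st^*$ whenever $t\in I$.

  Write $s\equiv_ms'$ if $s=s'$, or if all of the following hold: $s$
  and $s'$ lie in $I$; they agree on all but finitely many $K_i$; and
  on $K_0\cup\dots\cup K_m$, the map $s'$ equals $s$ or equals $s^*$.
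  This is a decreasing sequence of equivalence relations. Their
  intersection is equality, because $s$ and $s^*$ agree on no $K_i$.
  So their classes generate a metrisable topology.

  Suppose that $t$ maps $K_0\cup\dots\cup K_m$ into
  $K_0\cup\dots\cup K_r$. By the identities above, and because $t$ is
  injective on the set of copies, $s\equiv_rs'$ and $t\equiv_mt'$
  imply $st\equiv_ms't'$. Hence composition is continuous.

  Take any $s\in I$, and let $s_m$ equal $s^*$ on
  $K_0\cup\dots\cup K_m$ and $s$ elsewhere. Then $s_m\to s$ in this
  topology, whereas $s_m\to s^*$ pointwise.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bodirsky}
M.~Bodirsky, \emph{Cores of countably categorical structures}, Log.
Methods Comput. Sci. \textbf{3} (2007), no.~1.

\bibitem{BEKP}
M.~Bodirsky, D.~Evans, M.~Kompatscher and M.~Pinsker, \emph{A
  counterexample to the reconstruction of $\omega$-categorical
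  structures from their endomorphism monoids}, Israel J. Math.
\textbf{224} (2018), 57--82.

\bibitem{BP}
M.~Bodirsky and M.~Pinsker, \emph{Topological Birkhoff}, Trans. Amer.
Math. Soc. \textbf{367} (2015), 2527--2549.

\bibitem{BPP}
M.~Bodirsky, M.~Pinsker and A.~Pongr\'acz, \emph{Reconstructing the
  topology of clones}, Trans. Amer. Math. Soc. \textbf{369} (2017),
3707--3740.

\bibitem{NGMP}
J.~de la Nuez Gonz\'alez, Z.~Ghadernezhad, P.~Marimon and M.~Pinsker,
\emph{Minimal and intrinsic topologies on monoids of elementary
  embeddings}, arXiv:2603.28419.

\bibitem{EJMMMP}
L.~Elliott, J.~Jonu\v{s}as, Z.~Mesyan, J.~D. Mitchell, M.~Morayne and
Y.~P\'eresse, \emph{Automatic continuity, unique Polish topologies,
  and Zariski topologies on monoids and clones}, Trans. Amer. Math.
Soc. \textbf{376} (2023), 8023--8093.

\bibitem{EJMPP}
L.~Elliott, J.~Jonu\v{s}as, J.~D. Mitchell, Y.~P\'eresse and
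M.~Pinsker, \emph{Polish topologies on endomorphism monoids of
  relational structures}, Adv. Math. \textbf{431} (2023), 109214.

\bibitem{EH}
D.~M. Evans and P.~R. Hewitt, \emph{Counterexamples to a conjecture on
  relative categoricity}, Ann. Pure Appl. Logic \textbf{46} (1990),
201--209.

\bibitem{Hrushovski}
E.~Hrushovski, \emph{Definability patterns and their symmetries},
arXiv:1911.01129.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts
in Mathematics 156, Springer, 1995.

\bibitem{Lascar}
D.~Lascar, \emph{On the category of models of a complete theory}, J.
Symbolic Logic \textbf{47} (1982), 249--266.

\bibitem{LP}
D.~Lascar and B.~Poizat, \emph{An introduction to forking}, J.
Symbolic Logic \textbf{44} (1979), 330--350.

\bibitem{MP}
P.~Marimon and M.~Pinsker, \emph{A guide to topological reconstruction
  on endomorphism monoids and polymorphism clones}, arXiv:2512.01086.

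\bibitem{PS}
M.~Pinsker and C.~Schindler, \emph{On the Zariski topology on
  endomorphism monoids of omega-categorical structures}, arXiv
preprint, August 2023.

\bibitem{Rubin}
M.~Rubin, \emph{On the reconstruction of $\aleph_0$-categorical
  structures from their automorphism groups}, Proc. London Math. Soc.
(3) \textbf{69} (1994), 225--249.

\bibitem{TZ}
K.~Tent and M.~Ziegler, \emph{A course in model theory}, Lecture Notes
in Logic 40, Cambridge University Press, 2012.

\end{thebibliography}
\end{document}
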